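\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\let\mathcal\mathscr
\def\C{{\bf C}}\def\Q{{\bf Q}}\def\Z{{\bf Z}}\def\P{{\bf P}}\def\F{{\bf F}}
\def\cD{\mathcal{D}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}\def\cP{\mathcal{P}}\def\cS{\mathcal{S}}\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}\def\fX{\mathfrak{X}}
\def\tL{\widetilde\Lambda}\def\Dw{\cD_{\rm wall}}\def\eps{\varepsilon}
\DeclareMathOperator{\KKK}{K3}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Spl}{Spl}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
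\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}
\title[The period map in mixed characteristic]{The image of the period map for polarized hyperk\"ahler varieties in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debarre and Macr\`i listed the Heegner divisors that are missed by the period map for complex polarized hyperk\"ahler fourfolds of $\KKK^{[2]}$-type and square $2n$. We prove that the same list describes the image of the period map in every characteristic $p\nmid 6n$, with the possible exception of finitely many closed points. The result holds in every dimension $2m$, for the primes $p>2m$ that do not divide $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex hyperk\"ahler manifold of $\KKK^{[m]}$-type and let $H$ be a primitive ample class of Beauville--Bogomolov--Fujiki square $2n$. The deformations of $(X,H)$ form a 20-dimensional moduli space, which the period map embeds as an open subset of an orthogonal modular variety. For $m=2$, Debarre and Macr\`i found the complement (\cite[Theorem~6.1]{DM}): it consists of the Heegner divisors along which $H$ is orthogonal to an algebraic class of square $-2$, or of square $-10$ and divisibility $2$. The corresponding lists in higher dimensions are in \cite[Appendix~B]{De} and \cite{So}. We call these divisors the \emph{walls}.

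Let $p>2m$ be a prime that does not divide $n$. The moduli space and the period space have models in mixed characteristic $(0,p)$, and Yang extended the period map to an \'etale morphism between them (\cite{Ya}). Its image is open, so it misses the closures of the walls. The problem is to know what else it misses modulo $p$. This is a question of good reduction: a point is in the image only if all its lifts to characteristic $0$ are periods of varieties with smooth polarized models.

Our main result (Theorem~\ref{main}) is that \emph{the complement of the image is the union of the closures of the walls and of a finite set of closed points.} For fourfolds, this covers all primes $p\nmid 6n$. We expect the finite set to be empty but we do not prove it. For $p$ larger than an unspecified bound depending on $n$, the statement follows from the complex one by spreading out; the point of the theorem is that it holds for every $p$ and $n$ as above.

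For K3 surfaces, the image of the integral period map was determined by Bragg--Yang (\cite{BY}), using the Hecke orbit theorem of D'Addezio--van Hoften (\cite{DvH}). They show, by means of moduli spaces of twisted sheaves, that the image is stable under Hecke correspondences. We know no such stability in higher dimensions. Instead, we use their theorem on the Heegner divisors that parametrize moduli spaces of twisted bundles on K3 surfaces. A similar passage through K3 surfaces is used by Fu--Huang--Li for supersingular varieties (\cite{FHL}).

The proof has two parts. In Section~\ref{curves}, we show that every curve in the period space modulo $p$ meets one of these divisors. We follow the averaging method of Maulik--Shankar--Tang and Tayou (\cite{MST,Ta}; see also \cite{Hu} for divisors in one square class), but allow curves that are not ordinary or that lie in special divisors. In Sections~\ref{bundles} and~\ref{nef}, we determine the image near each point of these divisors. The difficult points are those that also lie on a wall, where $H$ is only nef and big. There we prove a vanishing theorem, deform the contraction defined by $H$, and use rational curves to show that it stays singular only along the walls.

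\section{Lattices}\label{lattices}

We fix integers $m\ge2$ and $n\ge1$ and a prime $p>2m$ with $p\nmid n$. Let $\tL:=U^{\oplus4}\oplus E_8(-1)^{\oplus2}$ and let $v,h\in\tL$ be orthogonal primitive vectors with $v^2=2m-2$ and $h^2=2n$. The lattice $L:=\{v,h\}^\perp$ has signature $(2,20)$ and is unimodular at $p$.

A \emph{wall vector} is a vector of negative square in $L_\Q$ of the form $a-\frac{a\cdot v}{v^2}v$, where
$$a\in\tL,\qquad a\cdot h=0,\qquad a^2\ge-2,\qquad 0\le a\cdot v\le m-1.$$
When $m=2$, wall vectors span the same lines as the classes in $L$ of square $-2$, or of square $-10$ and divisibility $2$ in $v^\perp$.

A \emph{K3 vector} is a vector $\lambda\in L\otimes\Z_{(p)}$ with $\lambda^2=-v^2$. Let $w$ be the primitive vector of $\tL$ on the ray spanned by $v+\lambda$. It is isotropic and orthogonal to $h$, and the positive integer $r:=v\cdot w$ is prime to $p$. We call $r$ the \emph{rank} of $\lambda$.

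Choose an isotropic $w'\in\tL$ with $w\cdot w'=1$. Then $\Lambda_{\KKK}:=\{w,w'\}^\perp$ is the K3 lattice; let $\xi$ be the component of $v$ in it. For $(a,y,b)\in\Q\oplus\Lambda_{\KKK,\Q}\oplus\Q$, set
$$[a,y,b]:=aw'+\Bigl(y+\frac{a\xi}{r}\Bigr)-\Bigl(b+\frac{y\cdot\xi}{r}+\frac{a\xi^2}{2r^2}\Bigr)w.$$
This is the twist by the B-field $\xi/r$, and $[a,y,b]^2=y^2-2ab$. We have
$$v=\bigl[r,0,-\tfrac{m-1}{r}\bigr],\qquad w=[0,0,-1],\qquad h=[0,\eta,0],$$
where $\eta\in\Lambda_{\KKK}$ has square $2n$. Set $L':=\eta^\perp\subset\Lambda_{\KKK}$. The map $y\mapsto[0,y,0]$ identifies $L'\otimes\Z_{(p)}$ with the orthogonal of $\lambda$ in $L\otimes\Z_{(p)}$.

\begin{lemm}\label{indec}
Assume $r>m^3$. Suppose that $v=a_1+\dots+a_q+lw$, where $l\ge0$ and the $a_i\in\tL\cap(\Q v+\Q w)$ satisfy $a_i\cdot w>0$ and $a_i^2\ge-2$. Then $q=1$ and $l=0$.
\end{lemm}

\begin{proof}
Write $a_i=x_iv+t_iw$, with $0<x_i\le1$. The relation
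$$(m-1)x_i^2-(a_i\cdot v)x_i+a_i^2/2=0$$
shows that $(m-1)x_i$ is an integer. Since $w$ is primitive, so is $(m-1)t_i$. If $t_i<0$, we get
$$a_i^2/2=(m-1)x_i^2+rx_it_i\le m-1-r/(m-1)^2<-1.$$
Hence all $t_i$ are non-negative. As $\sum t_i+l=0$, they vanish, and so does $l$. Since $v$ is primitive, $q=1$.
\end{proof}

\section{Moduli spaces and period maps}\label{periods}

Set $k:=\overline\F_p$, $W:=W(k)$, and $K:=W[1/p]$, and fix an isomorphism $\overline K\simeq\C$. The letter $V$ denotes the ring of integers of a finite extension of $K$, which we enlarge freely. A \emph{lift} of a $k$-point is a $V$-point that specializes to it.

\subsection{The complex period map}
For $X$ of $\KKK^{[m]}$-type, Markman defined a canonical extension $H^2(X,\Z)\subset\tL_X$. The pairs $(X,H)$ for which there is an isometry $\tL_X\simeq\tL$ taking $H^2(X,\Z)$ to $v^\perp$ and $H$ to $h$ form a connected component $\cM_\C$ of the moduli space, and all components arise in this way (\cite[Sections~7--9]{Ma1}). For $m=2$, these are the spaces $\cM_{2n}^{(\gamma)}$ of \cite{DM}.

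Let $\Omega$ be a component of the period domain of $L$, and let $\Gamma$ be the group of isometries of $\tL$ that preserve $h$, $\{\pm v\}$, and $\Omega$. A vector $\kappa\in L_\Q$ of negative square defines a Heegner divisor $\cD_\kappa$ in $\cP_\C:=\Gamma\backslash\Omega$, the image of $\Omega\cap\kappa^\perp$. Let $\Dw$ be the union of the $\cD_\kappa$ over all wall vectors. It is a finite union.

\begin{theo}[{\cite[Theorem~6.1]{DM}, \cite[Appendix~B]{De}, \cite{So}}]\label{complex}
The period map $\cM_\C\to\cP_\C$ is an open embedding with image $\cP_\C\smallsetminus\Dw$.
\end{theo}

\subsection{Integral models}
Let $\Gamma_0\subset\Gamma$ be a neat principal congruence subgroup of level prime to $p$. Then $\Gamma_0\backslash\Omega$ is a component of a Shimura variety for $SO(L)$. Let $\cS$ be the corresponding component, over $W$, of the smooth canonical model (\cite{Ki,MP2}), and set $\cP:=\Gamma\backslash\cS$. From now on, $\cD_\kappa$ and $\Dw$ denote the closures of the Heegner divisors, in $\cS$ or in $\cP$. We use three standard properties.
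\begin{itemize}
\item[(P1)] Let $B$ be a power series ring over $W$. A $W$-morphism from a dense open subset of $\Spec B[1/p]$ to $\cS$, with trivial $\ell$-adic monodromy for all $\ell\ne p$, extends to $\Spec B$. (It extends to $\Spec B[1/p]$ by the N\'eron--Ogg--Shafarevich criterion for Kuga--Satake varieties, and then to $\Spec B$ by the extension property of canonical models.)
\item[(P2)] The conformal structure of the quadric $\Omega$ extends to a non-degenerate quadratic form $q_\cS$ on $T_{\cS/W}$, with values in a line bundle.
\item[(P3)] For a K3 vector $\lambda$, let $\cS'$ be the analogous model for $L'$, at a sufficiently divisible level prime to $p$. There is a finite morphism $j\colon\cS'\to\cS$ with image $\cD_\lambda$, and $j^*q_\cS=q_{\cS'}$. We choose the level so that the monodromy on $\Lambda_{\KKK}/r\Lambda_{\KKK}$ is trivial.
\end{itemize}

Following \cite{Ya}, we say that a smooth polarized variety in characteristic $p$ is of $\KKK^{[m]}$-type (and of type $h$) if it is a specialization of a member of $\cM_\C$ and has the same Hodge numbers. Note that $H^{2m}=\frac{(2m)!}{m!}n^m$ is prime to $p$. Let $\cM$ be the resulting moduli space over $W$,\footnote{The component $\cM_\C$ is defined over $K$: the construction of Section~\ref{bundles}, applied to a general $W$-point of $\cS'$, gives it a $K$-point.} and let $\cM^\sharp$ be its cover with $\Gamma_0$-level structure.

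\begin{theo}[{Yang, \cite[Sections~2 and~3]{Ya}}]\label{yang}
The period map is defined over $K$ and extends to an \'etale morphism $\cM^\sharp\to\cS$.
\end{theo}

Since $\cM^\sharp$ is separated (\cite{MM}), this birational morphism is an open embedding. So is the induced map $\wp\colon\cM\to\cP$ of coarse spaces.

\subsection{K3 surfaces}
The moduli stack of K3 surfaces with a nef and big class $\eta$ and a level structure is \'etale over $\cS'$ (\cite[Section~5]{MP1}). The next theorem implies that this morphism is surjective. It combines \cite[Theorem~8.10]{BY}, whose hypothesis on Hecke orbits is proved in \cite{DvH} (see Remark~1.2.2 there), with the existence and termination of flops (\cite[Section~4]{LM}).

\begin{theo}\label{k3}
Let $x\in\cS'(V)$ have as generic point the period of a polarized K3 surface $S$. After enlarging $V$, the surface $S$ has a smooth proper model, which is an algebraic space. Given an ample class on $S$, finitely many flops make it nef and big on the special fiber. These flops change the specialization of Picard groups by reflections in $(-2)$-classes.
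\end{theo}

\section{Curves in the period space}\label{curves}

\begin{prop}\label{meet}
Every curve which is closed in $\cS_k$ meets $\cD_\lambda$ for some K3 vector~$\lambda$.
\end{prop}

We may replace $L$ by an overlattice of index prime to $p$ and $\cS$ by a finite \'etale cover. In this section, we therefore assume that $L$ is a maximal even lattice and that $\cS$ is a component of a GSpin Shimura variety. Set $Q(y):=-y^2/2$ and $|y|:=Q(y)^{1/2}$.

Let $\overline\cS$ be a smooth projective toroidal compactification over $W$ (\cite{MP3}). A power of the Hodge bundle $\omega$ defines a morphism $\psi$ from $\overline\cS$ to a projective space over $W$, which embeds $\cS$ and satisfies $\psi^{-1}\psi(\cS)=\cS$. Let $\cZ(t)\subset\overline\cS$ be the closure of the special divisor defined by the vectors $y\in L$ with $Q(y)=t$. We need the following known facts.
\begin{itemize}
\item[(a)] If a complete curve $C\subset\overline\cS_k$ meets $\cS$, then $\cZ(t)\cdot C\gg t^{10}$ for large $t$. Indeed, after adding boundary divisors with multiplicities $O(t^{19/2+\eps})$, the $\cZ(t)$ are coefficients of a modular form of weight $11$ with constant term $-\omega$ (\cite{BZ}, \cite[Sections~3 and~4]{Ta}). The Eisenstein coefficients have order $t^{10}$, because $L$ has rank $22$ and contains $U^{\oplus2}$.
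\item[(b)] Let $P\in\overline\cS(k)$ lie on exactly one boundary divisor and let $R$ be its complete local ring. There are a subquotient $N$ of $L$, of rank at most $19$ and with $Q$ positive definite, a group scheme $G$, which is ${\bf G}_m$ or an elliptic curve, and a homomorphism $\phi\colon N\to G(R)$, such that on $\Spec R$,
$$\cZ(t)=\sum_{y\in N,\ Q(y)=t}\{\phi(y)=0\}$$
(\cite[Section~2]{Ta}). In the complex boundary chart, $\{\phi(y)=0\}$ is the image of the hyperplanes orthogonal to the lifts of $y$ to $L$. Since $L$ is unimodular at $p$, the boundary chart is smooth over $\Hom(N,G)$. Hence, for a sublattice $N'\subset N$, the scheme $\{\phi|_{N'}=0\}$ is reduced, flat over $W$, and of pure codimension $\rk N'$.
\item[(c)] For a fixed lattice of signature $(2,b)$, with $b\ge2$, the Heegner divisor defined by the dual vectors with $Q=t$ has $\omega$-degree $O(t^{b/2+\eps})$. These degrees are the coefficients of an Eisenstein series of weight $1+b/2$ (\cite{Ku}); in the split case $b=2$, they are degrees of Hecke correspondences.
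\end{itemize}

\begin{proof}[Proof of Proposition~\ref{meet}]
Let $C$ be the normalization of the closure in $\overline\cS_k$ of an irreducible component of the curve. After blowing up boundary strata, we may assume that each boundary point of $C$ lies on only one boundary divisor. Fix such a point $P$ and use the notation of (b).

For $y\in N$, let $\nu(y)$ be the intersection multiplicity of $C$ with $\{\phi(y)=0\}$ at $P$. The sets $N_i:=\{\nu\ge i\}$, for $1\le i\le\infty$, are subgroups of $N$. Let $d$ be the rank of $N_\infty$, let $\bar y$ be the projection of $y$ orthogonally to $N_\infty$, and set $\alpha:=20-d+\frac12$. We claim that
\begin{equation}\label{liou}
\nu(y)\ll|\bar y|^{\alpha}\qquad\text{whenever }\bar y\ne0.
\end{equation}

Let $y_1,\dots,y_d$ be a basis of $N_\infty$. Let $\cZ_y\subset\overline\cS$ be the reduced closure of the special cycle of codimension $d+1$ defined by the tuples in $L$ with the same Gram matrix as $(y_1,\dots,y_d,y)$. The first $d$ vectors of such tuples lie in finitely many orbits, which do not depend on $y$. By (c), applied to their orthogonal complements, the degree $\delta$ of $\psi(\cZ_y)$ is $O(|\bar y|^\alpha)$.

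The curve $C$ is not contained in $\cZ_y$. Indeed, the generic point of a branch of $\cZ_y$ at $P$ has characteristic $0$, and the branch is cut out there by $d+1$ transverse branches of special divisors. So $\phi$ vanishes along it on $d+1$ independent vectors of $N$. If the branch contained the germ of $C$, these vectors would lie in $N_\infty$.

Choose a point $c$ of $C$ in $\cS\smallsetminus\cZ_y$. A linear projection over $W$ with general reduction maps $\psi(\cZ_y)$ finitely onto a hypersurface that misses the image of $\psi(c)$. We obtain a form $F$ of degree at most $\delta$ that vanishes on $\cZ_y$ and not on $C$. By (b), it lies in the ideal of $\{\phi|_{N_\infty+\Z y}=0\}$. Its order along $C$ at $P$ is therefore at least $\nu(y)$, and it is at most $\delta\deg\psi^*\cO(1)|_C$. This proves \eqref{liou}.

We now sum $\nu(y)$ over the $y\notin N_\infty$ with $|y|\le X$. The function $\nu$ is constant on cosets of $N_\infty$, so the vectors with $\bar y=0$ contribute $O(X^d)$. By \eqref{liou}, the non-zero vectors in the projection of $N_i$ have length $\gg i^{1/\alpha}$. They lie in a space of dimension $e\le19-d<\alpha$. Hence
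\begin{equation}\label{count}
\sum_{y\notin N_\infty,\ |y|\le X}\nu(y)\ \ll\ X^d+X^d\sum_{1\le i\ll X^\alpha}\bigl(Xi^{-1/\alpha}\bigr)^e\ \ll\ X^{d+\alpha}=X^{41/2}.
\end{equation}

For $p\nmid l$, each component of $\cZ((m-1)l^2)$ is the closure of some $\cD_\lambda$, with $\lambda$ a K3 vector. If the proposition fails, $C$ meets these divisors only at its finitely many boundary points. By \eqref{count}, the sum of the intersection numbers over $l\le X$ is then $O(X^{41/2})$. By (a), it is $\gg X^{21}$, a contradiction.
\end{proof}

\section{Twisted bundles on K3 surfaces}\label{bundles}

Fix a K3 vector $\lambda$ and a point $s\in\cD_\lambda(k)$, and write $s=j(t)$. By Theorem~\ref{k3}, the point $t$ is the period of a quasi-polarized K3 surface $(S_0,\eta)$. Its universal deformation $S_A$ is a smooth proper algebraic space over $A:=\widehat\cO_{\cS',t}\simeq W[[t_1,\dots,t_{19}]]$.

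\subsection{Lifts}
For a non-zero $D\in\Pic(S_0)$ orthogonal to $\eta$, the locus where $D$ deforms is defined by one equation $f_D\in A$, which is not divisible by $p$ (\cite[Section~5]{MP1}, \cite[Section~5]{MP2}). Such classes exist, because the Picard number of $S_0$ is even by the Tate conjecture (\cite{MP1}).

\begin{lemm}\label{lifts}
The lifts of $t$ to which some non-zero multiple of $D$ extends are Zariski dense in $\Spec A$.
\end{lemm}

\begin{proof}
The obstruction to extending $D$ from $A/(f_D)$ to $A/f_D\mathfrak m_A$ is killed by $p$, so $f_{pD}\in f_D\mathfrak m_A$. Each $f_{p^aD}$ is square-free, since it is prime to $p$ and deformation loci of line bundles are smooth in characteristic $0$. Hence the $f_{p^aD}$ have infinitely many prime factors in all, and each defines a divisor which is flat over $W$.
\end{proof}

For such a lift $x$, the period $j(x)$ is orthogonal to a negative definite plane in $L_\Q$ that contains $\lambda$. The conic $\{y^2=-v^2\}$ in this plane has infinitely many rational points $p$-adically close to $\lambda$. They are K3 vectors of unbounded rank, and their divisors contain $s$. After changing $\lambda$, \emph{we may and will assume that $r>m^3$.}

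\subsection{Moduli spaces}
The class $\xi$ modulo $r$ defines a $\mu_r$-gerbe on $S_0$, hence on all its deformations over complete local rings. Let $S$ be a geometric fiber of such a deformation. Sheaves on $S$ are from now on twisted by this gerbe (\cite{Li,Yo}). A sheaf $G$ has rational Chern classes, with $rc_1(G)\in\Pic(S)$, and a Mukai vector
$$v(G):=[\rk G,\,c_1(G),\,\ch_2(G)+\rk G].$$
We have $\chi(G,G')=-v(G)\cdot v(G')$. With the appropriate sign for the gerbe, $v(G)\in\tL\otimes\Z_\ell$ for all $\ell\ne p$ (\cite[Section~3]{BY}).

Let $\zeta$ be a nef and big class on $S$ and let $\mu_\zeta$ be the associated slope. A $\mu_\zeta$-stable sheaf is simple, so $v(G)^2\ge-2$, which implies $2\ch_2(G)\le c_1(G)^2/\rk G$. By the Hodge index theorem, every $\mu_\zeta$-semistable sheaf satisfies
\begin{equation}\label{bog}
2\ch_2(G)\le\rk(G)\,\mu_\zeta(G)^2/\zeta^2.
\end{equation}
It also follows that there is a constant $c\ge2$, depending only on $r$ and $m$, such that the Jordan--H\"older factors $G$ of a $\mu_\zeta$-semistable sheaf with vector $v$ satisfy $(rc_1(G))^2\ge-c$. We call $\zeta$ \emph{generic} if it is orthogonal to no non-zero $D\in\Pic(S)$ with $D^2\ge-c$. A generic class is ample.

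The next lemma is Bogomolov's restriction theorem (compare \cite[Theorem~7.3.5]{HL}).

\begin{lemm}\label{restr}
Let $\zeta$ be nef and big and let $G$ be a $\mu_\zeta$-stable bundle of slope $0$. If $a$ exceeds a bound depending only on $r$ and $v(G)$, the restriction of $G$ to any smooth curve $C\in|a\zeta|$ is stable.
\end{lemm}

\begin{proof}
Suppose that $G|_C$ has a quotient bundle of rank $q$, with $0<q<\rk G$, and of degree $\le0$. The kernel $G'$ of the map from $G$ to this quotient satisfies
$$c_1(G')\cdot\zeta=-qa\zeta^2,\qquad 2\ch_2(G')\ge2\ch_2(G)+qa^2\zeta^2.$$
Since $G(-C)\subset G'\subset G$ and $G$ is stable, the Harder--Narasimhan slopes of $G'$ lie in $[-a\zeta^2+\eps,0]$, where $\eps:=1/(r\rk G)$. By \eqref{bog}, we get $2\ch_2(G')\le qa(a\zeta^2-\eps)$. Hence $a\eps\le-2\ch_2(G)$.
\end{proof}

Let $M_\zeta(S)$ be the moduli space of $\zeta$-semistable sheaves with vector $v$. It is projective, also in polarized families (\cite{Li,La}). An algebraic class $y\in v^\perp_\Q$ has a determinant class $\theta(y)\in\Pic(M_\zeta(S))_\Q$. We write $\theta(D)$ for $\theta([0,D,0])$, and choose the sign of $\theta$ so that the theta divisors attached to a curve $C\subset S$ are positive multiples of $\theta(C)$.

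Over $\C$, for $\zeta$ generic, $M_\zeta(S)$ is of $\KKK^{[m]}$-type. The map $\theta$ extends to a Hodge isometry $v^\perp\simeq H^2(M_\zeta(S),\Z)$, which identifies $\tL$ with Markman's extension (\cite[Theorems~3.16 and~3.19]{Yo}, \cite[Section~3]{BM}).

\begin{prop}\label{moduli}
Let $\zeta$ be generic, with $p\nmid\zeta^2$.
\begin{itemize}
\item[\rm(a)] Every $\mu_\zeta$-semistable sheaf with vector $v$ is $\mu_\zeta$-stable and locally free.
\item[\rm(b)] The variety $M_\zeta(S)$ is smooth, connected, and symplectic, with the Hodge numbers of a manifold of $\KKK^{[m]}$-type. In polarized families, the relative moduli space is smooth.
\item[\rm(c)] The class $\theta(\zeta)$ is ample.
\end{itemize}
\end{prop}

\begin{proof}
(a) The double duals of the Jordan--H\"older factors have $c_1=0$, so their vectors $a_i$ lie in $\Q v+\Q w$. They are integral at $p$, because $a_i\cdot v$ and $a_i\cdot w$ are integers. Hence $a_i\in\tL$. We have $v=\sum a_i+lw$ with $l\ge0$, and Lemma~\ref{indec} applies.

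(b) The bundles have trivial determinant and their traceless $\Ext^2$ vanishes, so they are unobstructed. The trace pairing on $\Ext^1$ is a symplectic form. For the Hodge numbers in characteristic $p$, we argue as in \cite{Ch}. Since $p\nmid\zeta^2$, the pair $(S,\zeta)$ lifts to the Witt vectors. Hence so does $M_\zeta(S)$, with a generic fiber of $\KKK^{[m]}$-type, whose integral cohomology is torsion-free (\cite{Ma2}). By \cite{FM}, de Rham cohomology modulo $p$ and \'etale cohomology with $\F_p$-coefficients have the same dimensions in degrees $\le p-2$, in particular in degrees $<2m$. Duality and the Euler characteristic give the other degrees. The Hodge spectral sequence degenerates (\cite{DI}), and we conclude by semicontinuity.

(c) Take a smooth $C\in|a\zeta|$, with $a\gg0$. By Lemma~\ref{restr}, restriction defines a morphism to a moduli space of stable bundles with fixed determinant on $C$ (whose Brauer group is trivial). It is injective, because $\Ext^1(E,E'(-C))=0$ for all $E,E'\in M_\zeta(S)$. So the pullback of the theta divisor is ample.
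\end{proof}

\subsection{The nef class}\label{nefclass}
The class $\eta$ need not be generic on $S_0$. Choose a non-zero $\zeta_0\in\Pic(S_0)$ orthogonal to $\eta$, such that $a\eta+\zeta_0$ is ample for $a\gg0$. We may assume that neither of the classes $a\eta\pm\zeta_0$ is orthogonal to a non-zero $D$ with $D^2\ge-c$, for any real $a\ge a_0$. Choose the integer $a_0$ so that $\zeta:=a_0\eta+\zeta_0$ is ample with $p\nmid\zeta^2$, and set
$$X_0:=M_\zeta(S_0).$$
The bundles in $X_0$ are $\mu_\eta$-semistable.

Call a lift $x$ of $t$ \emph{admissible} if a non-zero multiple of $\zeta_0$ extends to it and $\eta$ is generic on its geometric generic fiber $S_x$. The second condition excludes finitely many divisors, so admissible lifts are dense in $\Spec A$ by Lemma~\ref{lifts}. For such a lift, the relative moduli space $M_V$ is smooth and projective over $V$. Its special fiber is $X_0$ and its generic fiber is $M_\zeta(S_x)=M_\eta(S_x)$. The class $H:=\theta(h)$ is a line bundle on $M_V$. \emph{It is ample on the generic fiber, and the resulting polarized variety has period $j(x)$.}

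Let $\Spl\to\Spec A$ be the smooth algebraic space of simple bundles with vector $v$ on the fibers of $S_A$ (\cite{Li}). Its completion along $X_0$ is a formal deformation $\widehat M$ of $X_0$ over $A$. If $E$ is a bundle on $S_A$ with vector $v$, then
$$2rh=v(E\otimes\eta)-v(E\otimes\eta^{-1}),\qquad r\lambda=(2m-2)w-r\,v(E).$$
Hence $\theta(2rh)$ and $\theta(r\lambda)$ are line bundles on $\widehat M$. Since $p\nmid2r$, the line bundle $H$ extends to $\widehat M$ too.

By Baire's theorem, there is an arc $T=\Spec k[[u]]\to\Spec A$ on which none of the countably many $f_D$ vanishes identically. On the geometric generic fiber of $S_T$, the Picard number is $1$ and $\eta$ is generic.

\begin{prop}\label{arc}
The restriction of $\widehat M$ to $T$ is the completion of a smooth proper algebraic space $M_T\to T$, which lifts to $W_2[[u]]$. The line bundle $H$ is semiample on $M_T$ and ample on its generic fiber.
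\end{prop}

\begin{proof}
Let $M_T\subset\Spl_T$ be the union of $X_0$ and of the moduli space $M_\eta$ of the generic fiber. A generization of a $\mu_\eta$-semistable bundle is $\mu_\eta$-semistable, so $M_T$ is open. It is separated: a generic isomorphism of two families over a discrete valuation ring can be scaled to be non-zero on the closed fiber, where it is an isomorphism by stability. In a flat compactification of $M_T$, the generic fiber is $M_\eta$, so the special fiber is connected. It contains $X_0$ as an open and closed subset, hence $M_T$ is proper. It lifts to $W_2[[u]]$ because the arc does and $\Spl$ is smooth over $A$. Ampleness on the generic fiber is Proposition~\ref{moduli}(c).

Let $E\in X_0$. By Lemma~\ref{restr}, applied to the double duals of its $\mu_\eta$-Jordan--H\"older factors, $E$ is semistable on a general smooth $C\in|a\eta|$, for $a\gg0$. By Faltings's theorem (\cite{Se}), there is a bundle $F$ on $C$ with $\Ext_C^*(F,E|_C)=0$. The curve $C$ extends over $T$, since $H^1(S_0,a\eta)=0$, and so does $F$. The associated theta function on $M_T$ does not vanish at $E$. It is a section of a line bundle numerically equivalent to a positive multiple of $H$. Since $H^1(X_0,\cO)=0$, numerically equivalent line bundles on $M_T$ have a common power. Thus the stable base locus of $H$ misses $X_0$, hence is empty.
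\end{proof}

\section{Deformations of the contraction}\label{nef}

\subsection{A vanishing theorem}
The Kawamata--Viehweg theorem is not available for $(X_0,H)$. The following lemma replaces it. Its proof is a variant of the argument of Deligne--Illusie for the local freeness of Hodge cohomology (\cite[Section~4.1]{DI}).

\begin{lemm}\label{vanish}
Let $X\to T=\Spec k[[u]]$ be a smooth proper algebraic space of relative dimension $d<p$ that lifts to $W_2[[u]]$. Let $f\colon X\to\P^N_T$ be a $T$-morphism which is finite on the generic fiber, and let $f_0\colon X_0\to\P^N_k$ be its special fiber. Then
\begin{itemize}
\item[\rm(a)] $R^jf_{0*}\Omega^i_{X_0}=0$ for $i+j>d$;
\item[\rm(b)] $\dim(X_0\times_{\P^N}X_0)\le d$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) Fix $l>d$. For $i+j=l$, the sheaves $R^jf_*\Omega^i_{X/T}$ are killed by a power of $u$, and at most $d$ of them are non-zero. Let $u^e$ be the smallest power that kills them all. For $a\gg0$, it is also the smallest power that kills
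$$E_a:=\bigoplus_{i+j=l}H^j(X,\Omega^i_{X/T}\otimes f^*\cO(a)).$$
By \cite[Corollaire~3.7]{DI}, the direct image of the de Rham complex by the relative Frobenius is decomposable. Twisting it gives
$${\bf H}^l(X,\Omega^\bullet_{X/T}\otimes f^*\cO(pa))\simeq{\rm Frob}_T^*E_a.$$
The annihilator of the right side is $(u^{pe})$. The left side has a filtration with at most $d$ non-zero graded pieces, all subquotients of $E_{pa}$. It is therefore killed by $u^{de}$. Hence $pe\le de$ and $e=0$. The long exact sequence of multiplication by $u$ now gives (a).

(b) Let $y$ be a point of $\P^N_k$ whose closure has dimension $b$ and whose fiber has dimension~$j$. Let $E$ be the normalization of the closure of a $j$-dimensional component of this fiber. The map $\Omega^{b+j}_{X_0}\to\omega_E$ is onto at the generic point of $E$. Near $y$, the functor $R^jf_{0*}$ is right exact, so $(R^jf_{0*}\Omega^{b+j}_{X_0})_y$ surjects onto $H^j(E_y,\omega_{E_y})\ne0$. By (a), $b+2j\le d$.
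\end{proof}

\subsection{The universal deformation}\label{univ}
We return to the pair $(X_0,H)$ of Section~\ref{nefclass}, with its symplectic form $\sigma$. By Proposition~\ref{moduli}(b), the deformation space of $X_0$ is formally smooth of relative dimension $21$ over $W$. The Hodge numbers $h^{i,j}$ vanish for $i+j$ odd, so Hodge cohomology is free over the deformation space and $\sigma$ extends to it.

The form $\sigma$ defines a symmetric pairing $\beta$ on $H^1(X_0,T_{X_0})$, with values in the line $H^2(X_0,\cO)$. For a line bundle $\cN$, set $\tau_\cN:=\sigma^{-1}c_1(\cN)$. The first-order obstruction to extending $\cN$ is $\pm\beta(\tau_\cN,\cdot)$. The $2m$-th cup power of $c_1(\cN)$ is an antisymmetric tensor. Since $p>2m$, it follows that $\beta(\tau_\cN,\tau_\cN)^m\sigma^m$ is a non-zero multiple of $c_1(\cN)^{2m}$. Hence
\begin{equation}\label{beta}
p\nmid\cN^{2m}\quad\Longrightarrow\quad\beta(\tau_\cN,\tau_\cN)\ne0.
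\end{equation}
This applies to $H$ and to $\theta(r\lambda)$. In particular, the universal deformation $\fX$ of $(X_0,H)$ has base ring $B\simeq W[[t_1,\dots,t_{20}]]$. The family $\widehat M$ defines a morphism $\iota\colon\Spec A\to\Spec B$.

By Proposition~\ref{arc} and Lemma~\ref{vanish}(a) with $i=2m$, there is an integer $a$ such that $H^a$ is globally generated and its positive powers have no higher cohomology on $X_0$. Therefore
$$\cX:=\Proj\bigoplus_{l\ge0}H^0(\fX,H^{al})$$
is flat and projective over $B$, and its formation commutes with base change. The natural morphism $f$ from $\fX$ to the completion of $\cX$ satisfies $Rf_*\cO=\cO$. Let $\Sigma\subset\cX$ be the non-smooth locus of $\cX\to\Spec B$ and let $\Delta\subset\Spec B$ be its image. The generic points of $T$ and of the admissible lifts map outside $\Delta$.

We do not claim that $\fX$ is algebraizable, but it is so locally over $\cX$. Let $R$ be the complete local ring of $\cX$ at a closed point. Since $R^1f_*\cO=R^2f_*\cO=0$, an ample line bundle on $X_0$ extends uniquely to the base change of $\fX$ to $R$. By Grothendieck's existence theorem, this base change comes from a projective birational morphism
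$$g\colon Y\to\Spec R,\qquad Rg_*\cO_Y=\cO.$$
The complete local rings of $Y$ at closed points are power series rings over $B$. So $Y$ is regular, and flat over $B$ with geometrically regular fibers.

The morphism $g$ contracts no divisor. Indeed, such a divisor would meet $Y_T$ in codimension at most $1$, whereas the exceptional locus of $M_T$ has codimension at least $2$. By purity, $g$ is then an isomorphism over the regular locus of $\Spec R$. Conversely, $\cX$ is smooth over $B$ wherever $g$ is an isomorphism. Thus \emph{$g$ fails to be an isomorphism exactly over $\Sigma$.}

In particular, over $\Spec B\smallsetminus\Delta$, the Hodge cohomology of $\cX$ is that of $\fX$, and $H$ descends to a polarization on $\cX$. Since this family contains the admissible lifts, it is a family of varieties of $\KKK^{[m]}$-type and of type $h$.

\begin{prop}\label{periodiso}
Fix an admissible lift $x$. The level structure at $j(x)$ extends to the family $\cX$ over $\Spec B\smallsetminus\Delta$, and the period map of this family extends to an isomorphism $\rho\colon\Spec B\to\Spec\widehat\cO_{\cS,s}$.
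\end{prop}

\begin{proof}
The rigid generic fiber of $\fX\to\Spf B$ has constant cohomology with finite coefficients of order prime to $p$, because $\fX$ is smooth and proper (\cite{Be}). Outside $\Delta$, it is the analytification of $\cX$. A connected finite \'etale cover of $\Spec B[1/p]\smallsetminus\Delta$ has connected analytification: the normalization of $B$ in it is a normal complete local domain, and \cite[Lemma~7.3.5]{dJ} applies. Hence $\cX$ has trivial prime-to-$p$ monodromy. This extends the level structure and, by (P1), gives a morphism $\rho\colon\Spec B\to\cS$ with $\rho\iota(x)=j(x)$. It takes the closed point to $s$.

The maps $\rho\iota$ and $j$ agree in $\cP$ on the dense set of admissible lifts. So they differ by an element of $\Gamma/\Gamma_0$. By (P3), the form $(\rho\iota)^*q_\cS$ is non-degenerate, of rank $19$.

In characteristic $0$, the pairing $\beta$ is proportional to the Beauville--Bogomolov--Fujiki form. Hence the forms $\rho^*q_\cS$ and $\beta$ on the relative tangent module of $B$ differ by a factor in the fraction field of $B$. At the closed point, consider $\tau:=\tau_{\theta(r\lambda)}$. It is $\beta$-orthogonal to $\tau_H$, since this holds on the lift $x$. So it is tangent to $\Spec B$, and $\beta(\tau,\tau)\ne0$ by \eqref{beta}. Both forms are thus non-zero at the closed point, and the factor is a unit.

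Finally, $\tau$ is $\beta$-orthogonal to the image of $d\iota$, because $\theta(r\lambda)$ extends to $\widehat M$. Therefore $\rho^*q_\cS$ has rank $20$ at the closed point, and $d\rho$ is an isomorphism.
\end{proof}

\subsection{The discriminant}
We identify $B$ with $\widehat\cO_{\cS,s}$ by $\rho$. The last step of the next proof is the dimension count behind the Ionescu--Wi\'sniewski inequality. Over $\C$, deformations of rational curves are used in a similar way in \cite{AV}.

\begin{prop}\label{purity}
The discriminant $\Delta$ is contained in the inverse image of $\Dw$.
\end{prop}

\begin{proof}
\noindent{\bf Step 1: codimension one.} The prime $(p)$ is not in $\Delta$, because the generic point of $T$ is not. Let $\mathfrak q\ne(p)$ be a prime of height one in $B$. The morphisms $g$ show that the fiber of $\cX$ at $\mathfrak q$ has rational singularities. Its canonical class is trivial, so these singularities are canonical.

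A polarized model over $B_{\mathfrak q}$ with this property is unique. Indeed, by inversion of adjunction, its special fiber makes it a plt pair, with trivial log canonical class. Comparing two such models on a common resolution shows that their special fibers define the same valuation. They are then isomorphic in codimension one, hence isomorphic since they are polarized.

If $\mathfrak q$ is not on $\Dw$, Theorem~\ref{complex} provides a smooth model, so $\mathfrak q\notin\Delta$. As $\dim B=21$, the closure $\Delta'$ of $\Delta\smallsetminus\Dw$ satisfies
\begin{equation}\label{small}
\dim\Delta'\le19.
\end{equation}

\noindent{\bf Step 2: the flop.} Apply Theorem~\ref{k3} to the admissible lift $x$ and to $\zeta^-:=a_0\eta-\zeta_0$, which is ample on $S_x$. We get a second model of $S_x$. By the choice of $a_0$, the class $\zeta^-$ is generic on its special fiber $S_0^-$, and $\eta$ is still nef there. So $(S_0^-,\eta)$ also has period $t$.

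Repeat all the constructions for $(S_0^-,-\zeta_0)$, with the same lift $x$. We use the signs $+$ and $-$ for the two sets of objects. The schemes $M_V^\pm$ have the same generic fiber $M_\eta(S_x)$. By Proposition~\ref{periodiso}, the families $\cX^\pm$ have the same base $\Spec B$ and the same generic fiber. They agree at the primes of height one, by Step~1 and, at $(p)$, by \cite{MM}. The graded pieces of their section rings are free $B$-modules, so $\cX^+=\cX^-$.

For each $R$ as in Section~\ref{univ}, we thus have two small resolutions $Y^\pm\to\Spec R$. They carry ample line bundles $\cL^\pm$ that extend the same large multiple of $\theta(a_0\eta\pm\zeta_0)$. Outside $\Sigma$, we can form $\cL^+\otimes\cL^-$, and this extends to a line bundle $\cN$ on $Y^+$.

We claim that $\cN$ is numerically trivial on the fibers of $Y^+\to\Spec R$. Restrict to the lift $x$. By uniqueness of extensions, $\cL^\pm$ become the pullbacks of the corresponding line bundles on $M_V^\pm$, whose product outside $\Sigma$ is a power of $H^a$. So $\cN$ is trivial on the regular scheme $Y_V^+$ outside a subset of codimension at least $2$, hence trivial on $Y_V^+$. In particular, it is trivial on the closed fiber, and the claim follows.

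\noindent{\bf Step 3: rational curves.} Let $y\in\Spec R$ lie over $\Sigma$. We claim that the geometric fiber of $Y^+$ at $y$ contains a rational curve. If not, the same holds at all generizations of $y$. Since $Y^-$ is regular, Abhyankar's lemma (\cite[Proposition~6.2]{GLL}) shows that $Y^-\dashrightarrow Y^+$ is a morphism $\pi$ over $\Spec R_y$. Then $\pi^*\cN=\pi^*\cL^+\otimes\cL^-$ is both ample and numerically trivial on the fiber of $Y^-$ at $y$. This is absurd, because that fiber has positive dimension.

\noindent{\bf Step 4: bend and break.} Assume $\Delta'\ne\varnothing$ and write $Y:=Y^+$. For a suitable $R$, Step~3 gives rational curves in geometric fibers of $Y\to\Spec R$ that do not lie over $\Dw$. Choose one of minimal $\cL^+$-degree, and mark two points of its normalization with distinct images. Let $\mathcal K$ be an irreducible component, through this point, of the stack of $2$-pointed stable maps of genus $0$ to the fibers of $Y\to\Spec R$. It is proper over $R$ (\cite{AO}), and it lies over $\Delta'$.

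At a point over the closed point of $\Spec R$, this stack parametrizes the deformations of a stable map to $X_0$ in the smooth formal family $\fX\to\Spf B$. Since the canonical bundle is trivial, the usual obstruction estimate bounds the dimension of every component there:
$$\dim\mathcal K\ge\dim B+(2m-3)+2=20+2m.$$

By minimality of the degree, the stable maps through the two chosen points are irreducible and birational onto their images. By bend and break (\cite[Section~II.5]{Ko}), there are only finitely many. So the evaluation map $\mathcal K\to Y\times_RY$ is generically finite onto its image. By Lemma~\ref{vanish}(b), the fiber of $Y\times_RY$ over the closed point of $\Spec B$ has dimension at most $2m$. With \eqref{small}, we get
$$\dim\mathcal K\le\dim\Delta'+2m\le19+2m,$$
a contradiction.
\end{proof}

\section{The image of the period map}

\begin{theo}\label{main}
Let $m\ge2$ and $n\ge1$, and let $p>2m$ be a prime that does not divide~$n$. Let $\cM$ be the moduli space over $W(\overline\F_p)$ of polarized varieties of $\KKK^{[m]}$-type and of any type $h$ of square $2n$. The image of the period map $\wp\colon\cM\to\cP$ is
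$$\cP\smallsetminus(\Dw\sqcup Z),$$
where $Z$ is a finite set of closed points of the special fiber. No point of $Z$ lies on a divisor $\cD_\lambda$ with $\lambda$ a K3 vector.

In particular, for $m=2$ and $p\nmid6n$, the image of the period map of $\cM_{2n}^{(\gamma)}$ is, up to finitely many closed points, the complement of the closures of the Heegner divisors listed in {\rm\cite[Theorem~6.1]{DM}}.
\end{theo}

\begin{rema}
(a) For fixed $m$ and $h$, the set $Z$ is empty for almost all $p$, by spreading out the universal family. So there are only finitely many exceptional points for all $p$ together.

(b) The lattice of special endomorphisms of a point of $Z$ has rank at most $3$, or its quadratic form has rank at most $1$ modulo $p$. Otherwise, this form represents $m-1$ over $\Q$ and over $\Z_p$, hence over $\Z_{(p)}$ by weak approximation. Since special divisors are flat, the point then lies on some $\cD_\lambda$.

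(c) We do not know whether $Z$ is always empty. Our method says nothing about an isolated point without special endomorphisms, nor about the primes $p\le2m$ or $p\mid n$.
\end{rema}

\begin{proof}[Proof of Theorem~\ref{main}]
We may work with level structures. By Theorems~\ref{complex} and~\ref{yang}, the image $\mathcal U\subset\cS$ is open, with generic fiber $\cS_K\smallsetminus\Dw$. Since $\Dw$ is the closure of its generic fiber, it does not meet $\mathcal U$. Set $Z:=\cS\smallsetminus(\mathcal U\cup\Dw)$, and let $\overline Z\subset\cS_k$ be its closure.

Let $s$ be a closed point of the special fiber of $\cD_\lambda$, where $\lambda$ is a K3 vector. By Propositions~\ref{periodiso} and~\ref{purity}, every point of $\Spec\widehat\cO_{\cS,s}$ outside $\Dw$ maps to $\mathcal U$. So no generization of $s$ lies in $Z$, which means that $s\notin\overline Z$. Thus $\overline Z$ meets none of the $\cD_\lambda$. By Proposition~\ref{meet}, it contains no curve, hence it is finite.
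\end{proof}

\begin{coro}
Let $(X,H)$ be a member of $\cM_\C$ defined over a finite extension of $K$. Assume that inertia acts on $H^2(X_{\overline K},\Q_\ell)$ through a finite quotient, for some $\ell\ne p$. Then its period specializes to a point $s\in\cP(k)$. If $s$ is not in the finite set $Z$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] after a finite extension, $(X,H)$ has a smooth polarized model whose special fiber is of $\KKK^{[m]}$-type;
\item[\rm(ii)] $s\notin\Dw$.
\end{itemize}
\end{coro}

\begin{proof}
The Kuga--Satake variety has potentially good reduction, so the period extends to a $V$-point of $\cS$. Condition (i) says that this point factors through the open subset $\cM^\sharp$, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
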